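# Exponentially Selective Radiance in Super-Wavelength Atomic Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stacked atomic layers can couple efficiently to one beam of light even when the atoms are more than a wavelength apart. Existing designs cancel one or two shells of diffraction orders, and their errors fall as a low power of the number $N$ of atoms per layer. We prove that neither restriction is fundamental. For arbitrarily large interatomic spacing, a fixed number of slightly deformed layers can reflect a polarization-matched Gaussian beam, or store a photon from it, with error at most $e^{-c\sqrt N}$ for large $N$. The atoms are identical, the control field is uniform, and all near-field and multiple-scattering effects are included. For the memory, the power $\sqrt N$ is optimal among arrays of comparable diameter, unless the retrieval time grows faster than exponentially in that diameter.

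---

**Introduction.—** An ordered array of atoms can use interference to suppress emission outside a chosen optical mode, an effect known as selective radiance [1]. A sub-wavelength monolayer is thereby an excellent mirror [2,3], and a quantum memory with error $\sim(\log N)^2/N^2$ [4]. Sub-wavelength bilayer antennas reach a similar scaling [5]. Exponentially small memory errors have been predicted with the help of a nanofiber and a spatially varying control field [1].

Optical tweezers favor spacings above the wavelength $\lambda_0$, where diffraction orders carry away most of the light. Mann *et al.* [6] and Ben-Maimon *et al.* [7] showed that these orders can cancel between layers. The numerical fits of Ref. [6] give a trilayer reflection error $\propto N^{-1.7}$ and memory error $\propto N^{-1}$, for lattice constants below $2\lambda_0$. Bilayers away from the Bragg condition improve the prefactor and can cancel two shells of orders, but retain the $N^{-1}$ law [8]. So does a monolayer coupled to a multi-beam mode [9]. These errors arise because the cancellation is designed for a plane wave, whereas a finite beam contains a range of angles.

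Here we remove the finite-beam errors to all orders, at arbitrarily large spacing. We first construct infinite stacks that are exactly selective and in which every small defect of the radiation pattern can be corrected by moving the layers. We then let these corrections vary slowly across a finite array. The remaining error is controlled by the tail of the beam beyond the edge, and can be made as small as $e^{-c\sqrt N}$.

Reference [6] suggested that adjusting individual positions would reduce the errors, and curved arrays have been used to match Gaussian wavefronts [10]. We borrow from Ref. [7] the idea that laterally shifted layers can imitate one dense lattice. Our correction step adapts the fixed-point method used to cancel finitely many scattering coefficients in Refs. [11,12]. The new difficulty is that the number of conditions grows with $N$. We handle it by truncating an analytic expansion at a growing order, in the spirit of analytic semiclassical analysis [13].

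**Spin model formalism.—** We use the model of Ref. [6]: pinned atoms with a circularly polarized transition $\mathbf e_\wp$, in the Born–Markov and weak-excitation limits. We set $k_0=2\pi/\lambda_0=1$ and the single-atom decay rate $\Gamma_0=1$. The vector $s$ of excited-state amplitudes obeys $\dot s=iGs$, where $G_{jj}=i/2$ and otherwise

$$G_{ij}=G(\mathbf r_i-\mathbf r_j),\qquad G(\mathbf r)=3\pi\left(1+\tfrac12\nabla_\perp^2\right)\frac{e^{ir}}{4\pi r}.\tag{1}$$

The amplitude radiated along a unit vector $\mathbf k$ is

$$(Fs)(\mathbf k)=\sum_j s_je^{-i\mathbf k\cdot\mathbf r_j},$$

with polarization along the part of $\mathbf e_\wp$ transverse to $\mathbf k$. Inner products of far fields use the measure $(3/16\pi)(1+k_z^2)\,d\Omega$, for which $F^\dagger F=2\operatorname{Im}G$. This matrix is positive definite, since by Rellich's lemma a finite nonzero set of point dipoles must radiate.

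The layers are built on a square or triangular lattice $\mathcal L$ with constant $a$ and cell area $\mathcal A$. Let $h(\mathbf x)=e^{-x^2/w^2}$, with Fourier transform $\hat h(\mathbf q)=\pi w^2e^{-w^2q^2/4}$. The forward and backward Gaussian modes are

$$U_\pm(\mathbf k)=\hat h(\mathbf k_\perp)/\mathcal A\quad\text{for }\pm k_z>0,\ \ |\mathbf k_\perp|\le \mathrm{NA},$$

and zero elsewhere. The numerical aperture $\mathrm{NA}<1$ is fixed, and the polarization matches that of the atomic emission. We write $U=U_++U_-$.

The input $U_+$ drives the atoms with the field $E=F^\dagger U_+$. The reflection coefficient at detuning $\Delta$, and the efficiency of two-way retrieval with a spatially uniform control field, are [4,6]

$$r(\Delta)=-i\,\frac{E^T(\Delta+G)^{-1}E}{\|U_+\|^2},\qquad \eta(s)=\int_0^\infty\frac{|\langle U,Fe^{iGt}s\rangle|^2}{\|U\|^2\|s\|^2}\,dt.\tag{2}$$

The errors are $\epsilon_R=1-\max_\Delta|r|^2$ and $\epsilon_m=1-\max_s\eta$. Storage follows from retrieval by time reversal.

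A reciprocal lattice vector $\mathbf g$ is called *open* if $|\mathbf g|<1$. We assume that no $|\mathbf g|$ equals 1, which excludes a discrete set of lattice constants. Put $P=(2\lfloor a/\lambda_0\rfloor+1)^2$. When only one shell of nonzero orders is open, we may instead take $P=5$ for the square lattice and $P=7$ for the triangular lattice.

**Theorem.** *Fix any such $a$ and any minimum layer separation. There are constants $C,\theta_0>0$ and two flat stacks with the following property. Whenever $w\le L\le\theta_0w^2$, each stack can be cut to radius $L$, and its atoms displaced by at most $CL/w^2$, so that:*

*(i) the first stack, made of $P$ layers with two atoms per cell, has*
$$\epsilon_R\le CL^Ce^{-L^2/w^2};$$

*(ii) the second stack, made of $4P$ layers with one atom per cell, has*
$$\epsilon_m\le CL^Ce^{-2L^2/w^2}.$$

*Since $N\propto L^2$, the choice $w^2=L/\theta_0$ gives $\epsilon_R,\epsilon_m\le e^{-c\sqrt N}$ for some $c>0$ and all large $N$.*

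Throughout, constants may depend on the flat stack and on NA, but not on $L$ or $w$.

**Infinite layers.—** Consider copies of $\mathcal L$ with offsets $\mathbf r_\alpha=(\boldsymbol\rho_\alpha,z_\alpha)$ and uniform amplitudes $\sigma_\alpha$. Define

$$\kappa(\mathbf q)=\sqrt{1-q^2},\qquad \gamma(\mathbf q)=\frac{3\pi(1+\kappa^2)}{4\mathcal A\kappa},$$

and let $\kappa_{\mathbf g},\gamma_{\mathbf g}$ be their values at $\mathbf g$. Poisson summation of Eq. (1) gives the coupling between copies at different heights,

$$\mathcal G_{\alpha\beta}=i\sum_{\mathbf g}\gamma_{\mathbf g}\,e^{i\mathbf g\cdot(\boldsymbol\rho_\alpha-\boldsymbol\rho_\beta)+i\kappa_{\mathbf g}|z_\alpha-z_\beta|}.\tag{3}$$

The diagonal element is $\mathcal G_{\alpha\alpha}=-J+i\sum_{\rm open}\gamma_{\mathbf g}$, where $J$ is the real collective shift.

The stack radiates only into the specular order if

$$\sum_\alpha\sigma_\alpha e^{-i(\mathbf g,\pm\kappa_{\mathbf g})\cdot\mathbf r_\alpha}=\delta_{\mathbf g0}\quad\text{for all open }\mathbf g.\tag{4}$$

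For a mirror we also require real $\sigma_\alpha$ and $\Delta$ with

$$\Delta\sigma_\alpha+\sum_\beta(\operatorname{Re}\mathcal G_{\alpha\beta})\sigma_\beta+\gamma_0\sin z_\alpha=0.\tag{5}$$

In this case we keep only the upper sign in Eq. (4), since the lower sign follows by conjugation. Equations (4) and (5) give $(\Delta+\mathcal G)\sigma=i\gamma_0e^{iz}$, which describes a perfectly reflected plane wave. For a memory we instead allow complex $\sigma_\alpha$ and require

$$\sum_\beta\mathcal G_{\alpha\beta}\sigma_\beta=\lambda\sigma_\alpha,\qquad\operatorname{Im}\lambda>0.\tag{6}$$

We call a solution *regular* if the real derivative of its equations with respect to $(\sigma_\alpha,\mathbf r_\alpha)$ is surjective at fixed $\Delta$ or $\lambda$. The frequency must be held fixed because all parts of a finite array have to share it.

Two tools produce regular solutions. The first is Talbot recurrence. Place layer $\ell$ near height $\ell D$, writing $z_\alpha=\ell_\alpha D+\zeta_\alpha$. By simultaneous Diophantine approximation, there is a sequence $D\to\infty$ along which $e^{i\kappa_{\mathbf g}D}\to1$ for all open $\mathbf g$. Along it, the coupling between different layers tends to

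$$i\sum_{\rm open}\gamma_{\mathbf g}\,e^{i\mathbf g\cdot(\boldsymbol\rho_\alpha-\boldsymbol\rho_\beta)+i\kappa_{\mathbf g}\operatorname{sgn}(\ell_\alpha-\ell_\beta)(\zeta_\alpha-\zeta_\beta)},\tag{7}$$

and $\zeta_\alpha$ replaces $z_\alpha$ in Eqs. (4) and (5). The convergence is locally uniform, including derivatives. By the implicit function theorem, a regular solution of the limiting equations gives a nearby regular solution of the exact equations at a finite $D$. We fix such a $D$, larger than the required layer separation and independent of $N$.

The second tool is a set $\mathcal S$ of $P$ lateral shifts with

$$\sum_{\boldsymbol\rho\in\mathcal S}e^{i(\mathbf g-\mathbf g')\cdot\boldsymbol\rho}=P\delta_{\mathbf g\mathbf g'}\quad\text{for open }\mathbf g,\mathbf g'.\tag{8}$$

Let $\mathbf a_1,\mathbf a_2$ be primitive vectors at $90^\circ$ or $60^\circ$. For open $\mathbf g$, the integers $\mathbf g\cdot\mathbf a_i/2\pi$ have modulus at most $\lfloor a/\lambda_0\rfloor$. The shifts $(m_1\mathbf a_1+m_2\mathbf a_2)/\sqrt P$ with $0\le m_i<\sqrt P$ therefore satisfy Eq. (8). For a single shell, the multiples of $(\mathbf a_1+2\mathbf a_2)/P$ suffice, because the integers $\mathbf g\cdot(\mathbf a_1+2\mathbf a_2)/2\pi$ are distinct modulo 5 or 7.

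**Super-wavelength mirror.—** Take one layer for each $\boldsymbol\rho\in\mathcal S$, with two coplanar sublattices at $\boldsymbol\rho\pm\mathbf b/2$. Changing $\mathbf b$ will tune the local resonance frequency. Let $V(\mathbf b)$ be the real part of the coupling between the two sublattices. It is even and real analytic away from $\mathcal L$ (Sec. S1), and it diverges as $3/(8b^3)$ at the origin. Hence an open dense set of $\mathbf b$ satisfies

$$V\ne0,\qquad\nabla V\neq0,\qquad\cos(\mathbf g\cdot\mathbf b/2)\ne0\ \text{ for all open }\mathbf g.$$

In particular, the layers can be arbitrarily close to square lattices of spacing $a/\sqrt2$, or to honeycomb lattices of bond length $a/\sqrt3$. Increasing $a$ makes all interatomic distances as large as desired.

Set $\zeta_\alpha=0$, $\sigma_\alpha=1/(2P)$ and $\Delta=J-V$. Equation (4) follows from Eq. (8). At equal $\zeta_\alpha$ the coupling (7) is purely imaginary for all lateral positions, so Eq. (5) holds too.

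To prove regularity, split a desired variation $f_{\mathbf g}$ of Eq. (4) into a part with $f_{-\mathbf g}=f_{\mathbf g}^*$ and a part with $f_{-\mathbf g}=-f_{\mathbf g}^*$. Amplitudes and lateral positions affect only the first part. We proceed in three steps.

1. Moving whole layers by $\delta\zeta_{\boldsymbol\rho}$ changes Eq. (4) by $-iP^{-1}\kappa_{\mathbf g}\cos(\mathbf g\cdot\mathbf b/2)\sum_{\boldsymbol\rho}\delta\zeta_{\boldsymbol\rho}e^{-i\mathbf g\cdot\boldsymbol\rho}$. By Eq. (8), this produces any second part.

2. Varying $\mathbf b$ and the sublattice amplitudes $\sigma_\pm$ in one layer changes its two equations (5) by $\nabla V\cdot\delta\mathbf b/(2P)\pm V(\delta\sigma_--\delta\sigma_+)$. These two numbers are arbitrary, and Eq. (5) for the other layers is unaffected.

3. Equal variations $\delta\sigma_+=\delta\sigma_-=\delta\sigma_{\boldsymbol\rho}$ leave Eq. (5) unchanged. They add $2\cos(\mathbf g\cdot\mathbf b/2)\sum_{\boldsymbol\rho}\delta\sigma_{\boldsymbol\rho}e^{-i\mathbf g\cdot\boldsymbol\rho}$ to Eq. (4), which produces any first part.

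No step disturbs what an earlier step has fixed, so the solution is regular.

**Finite size effects.—** We now cut and deform a flat stack. For $\mathbf x\in\mathcal L$ with $|\mathbf x|\le L$, take positions and amplitudes

$$\mathbf r_{\mathbf x\alpha}=\mathbf x+\mathbf r_\alpha+\mathbf u_\alpha(\mathbf x/L),\qquad s_{\mathbf x\alpha}=\sigma_\alpha(\mathbf x/L)\,h(\mathbf x).\tag{9}$$

Write $n=L^2/w^2$ and $\theta=L/w^2$. We call a quantity *negligible* if its norm is at most $CL^Ce^{-n}$, and use $\simeq$ for equality up to negligible terms.

**Lemma.** *Given a regular solution, there is $\theta_0>0$ such that the following holds for all $n\ge1$ and $\theta\le\theta_0$. There are real polynomials $\mathbf u_\alpha$ and polynomials $\sigma_\alpha$, of degree at most $n$ and within $C\theta$ of their flat values on the unit disc, such that*

$$Fs\simeq U.\tag{10}$$

*Moreover, in the mirror and memory cases respectively,*

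$$(\Delta+\operatorname{Re}G)s\simeq-\operatorname{Im}E\ \ (s\text{ real}),\qquad\text{or}\qquad Gs\simeq\lambda s.\tag{11}$$

The proof is given in Secs. S1–S3. Its central observation is that, on polynomials of degree $O(n)$ multiplying $h$, the transverse momentum is an operator of norm $O(\theta)$, uniformly in $n$. The finite-beam equations are then a small perturbation of the plane-wave equations, however many orders are being corrected.

For the mirror, Eq. (10) gives $(\operatorname{Im}G)s=\frac12F^\dagger Fs\simeq\operatorname{Re}E$. Together with Eq. (11), this shows that $f=iE-(\Delta+G)s$ is negligible.

Subradiant modes could amplify $f$ at an isolated frequency, so we evaluate the response slightly off the real axis. For $\omega>0$ put $Z=\Delta+i\omega+G$ and $f'=f-i\omega s$. Then $iE=Zs+f'$ and $\|Z^{-1}\|\le1/\omega$. Since $Z$ is symmetric,

$$(iE)^TZ^{-1}(iE)=iE^Ts+s^Tf'+f'^TZ^{-1}f'.$$

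Here $E^Ts=\langle U_-,Fs\rangle\simeq\|U_+\|^2$. Also $\|s\|^2\le Cw^2$ and $\|U_+\|^2\ge w^2/C$. Equation (2) therefore gives

$$|r(\Delta+i\omega)+1|\le C\omega+CL^C\left(e^{-n}+e^{-2n}/\omega\right).\tag{12}$$

The function $r$ is bounded and analytic in the upper half-plane. Thus $r(\Delta+i\omega)$ is its average over real detunings with a Lorentzian weight of half-width $\omega$. Taking $\omega=e^{-n}$ proves part (i) of the theorem. Taking $\omega$ small and fixed shows that high average reflectance persists over a bandwidth independent of $N$.

**Quantum memory.—** We use four consecutive groups of $P$ layers. Group $j=1,\dots,4$ contains one copy of $\mathcal L$ for each shift in $\mathcal S$, all with $\zeta_j=(j-\frac52)\pi/2$. For amplitudes that are constant within each group, Eq. (8) removes every nonspecular order. The operator $\mathcal G+J$ then reduces to $i\gamma_0PT$, with $T_{jj'}=i^{|j-j'|}$.

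Let $\chi$ be the following root of $\chi^2+(i-1)\chi-1=0$:

$$\chi=\frac{1-i+\sqrt{4-2i}}2\approx1.53-0.74i,\qquad\tau=\chi+i\approx1.53+0.26i.\tag{13}$$

Direct multiplication shows that $\psi=(1,\chi,\chi,1)$ satisfies $T\psi=(2i/\tau)\psi$. Equation (6) thus holds with

$$\lambda=-J-2\gamma_0P/\tau,\qquad\operatorname{Im}\lambda>0.$$

The two specular amplitudes $\sum_j\psi_je^{\pm i\zeta_j}$ are equal by symmetry, and their value $e^{i\zeta_1}(T\psi)_1$ is nonzero. A multiple of $\psi$ therefore solves Eq. (4). Section S4 proves that this solution is regular for every allowed $a$.

Apply the lemma and set $f=(G-\lambda)s$. Duhamel's formula reads

$$e^{iGt}s=e^{i\lambda t}s+i\int_0^te^{i\lambda t'}e^{iG(t-t')}f\,dt'.$$

Every excitation is eventually radiated, so $\int_0^\infty\|Fe^{iGt}f\|^2dt=\|f\|^2$. By Minkowski's inequality, the emitted photon $Fe^{iGt}s$ differs from $e^{i\lambda t}U$, in the norm over time and direction, by at most

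$$\frac{\|Fs-U\|}{\sqrt{2\operatorname{Im}\lambda}}+\frac{\|f\|}{\operatorname{Im}\lambda}.\tag{14}$$

This is negligible. The wave $e^{i\lambda t}U$ lies entirely in the detection mode, so $\epsilon_m\|s\|^2$ is at most the square of Eq. (14). The atoms at $\mathbf x=0$ bound $\|s\|$ below by a constant, which proves part (ii). The decay rate does not depend on $N$, so this accuracy is reached in a time $O(\sqrt N)$.

**Optimal scaling.—** Consider any $N_{\rm tot}$ atoms in a ball of radius $\varrho\ge1$ about the origin. Suppose that, under an arbitrary control protocol, they emit one excitation into the aperture within a time $t_r$, with error $\epsilon\le\frac12$.

Let $B$ be the belt $|\mathbf k_\perp|>\mathrm{NA}$. The spectral inequality for sums of Laplace eigenfunctions [14], applied to the sphere, provides a constant $K>1$ such that $\|p\|\le K^m\|p\|_B$ for every polynomial $p(\mathbf k)$ of degree less than $m$.

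Because $\|s(t)\|\le1$, expanding the exponentials in $Fs(t)$ approximates it by such a polynomial to within $\sqrt{N_{\rm tot}}(e\varrho/m)^m$. Over $0<t<t_r$, the total emitted norm is at least $1/\sqrt2$ and the norm in $B$ is at most $\sqrt\epsilon$. Hence

$$1/\sqrt2\le K^m\sqrt\epsilon+2\sqrt{N_{\rm tot}t_r}\,(eK\varrho/m)^m.$$

Choose $m=\lceil\max\{e^2K\varrho,\ \ln(8\sqrt{N_{\rm tot}t_r})\}\rceil$. The last term is then at most $1/4$, and

$$\epsilon\ge K^{-2m}/5.\tag{15}$$

For $N_{\rm tot}=O(N)$, $\varrho=O(\sqrt N)$ and $t_r\le e^{O(\sqrt N)}$, this gives $\epsilon\ge e^{-C\sqrt N}$. Our memory attains this bound up to the constant in the exponent.

The polarization of the target mode matters at this accuracy. Vector extensions of a paraxial Gaussian differ by $O(w^{-2})$ in normalized amplitude. Some contain a component of that size which identically oriented dipoles cannot emit. For any such extension, the triangle inequality and unitarity of scattering bound the errors by $C(\epsilon+w^{-4})$, where $\epsilon$ is the error in the theorem. Taking $n$ to be a large multiple of $\log N$ gives $O((\log N)^2/N^2)$. Even without exact polarization matching, the construction therefore improves on the scalings of Refs. [6–9] and reaches the sub-wavelength scaling of Ref. [4].

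**Conclusion.—** Large interatomic spacing does not force a power-law error on a free-space atom–light interface. With $O(a^2/\lambda_0^2)$ layers and small static displacements, reflection and memory errors fall exponentially with the radius of the array.

The result is asymptotic and assumes pinned atoms. We have not estimated $c$, $C$ or the recurrence distance $D$, which may be large, and we claim no advantage over trilayers at $N\sim100$. The mirror and the memory also use different stacks. The lemma applies to any regular plane-wave solution, however, so the search for thinner stacks with the same scaling reduces to a finite-dimensional problem.

---

## Supplemental Material

**S1. Lattice sums.—** For small complex vectors $\mathbf v,\mathbf v'$, define

$$A_{\alpha\beta}(\mathbf q,\mathbf v,\mathbf v')=\sum_{\mathbf x\in\mathcal L}G(\mathbf x+\mathbf r_\alpha-\mathbf r_\beta+\mathbf v-\mathbf v')\,e^{-i\mathbf q\cdot\mathbf x},$$

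where the term $\mathbf x=0$ is replaced by $i/2$ if $\alpha=\beta$. By Eq. (1), the coefficients of this Fourier series are holomorphic in $\mathbf v,\mathbf v'$ and bounded uniformly in $\mathbf x$. We need two properties of the sum:

- It is holomorphic near $(\mathbf q,\mathbf v,\mathbf v')=0$.
- As a function of real $\mathbf q$, its modulus has a uniformly bounded integral over every unit disc.

Both follow from Ewald's splitting [15],

$$\frac1{p^2-1-i0}=\int_0^1e^{t(1-p^2)}dt+\frac{e^{1-p^2}}{p^2-1-i0}.$$

In real space the first term is $\int_0^1(4\pi t)^{-3/2}e^{t-r^2/4t}dt$. It is holomorphic near real $\mathbf r\ne0$ and has Gaussian decay, so its lattice sum has both properties.

The second term is entire in $\mathbf r=(\boldsymbol\rho,z)$. Its lattice sum is $\mathcal A^{-1}\sum_{\mathbf g}e^{i(\mathbf q+\mathbf g)\cdot\boldsymbol\rho}I$, where

$$I=\int\frac{dp}{2\pi}\,\frac{e^{\kappa^2-p^2}\cos pz}{p^2-\kappa^2-i0},\qquad\kappa=\kappa(\mathbf q+\mathbf g).$$

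The integral has Gaussian decay in $|\mathbf q+\mathbf g|$. Subtracting $\cos\kappa z$ from the numerator shows that $I-i\cos(\kappa z)/(2\kappa)$ is analytic in $\kappa^2$ near the real axis. The only singularities are therefore integrable inverse square roots on the circles $|\mathbf q+\mathbf g|=1$, and these avoid $\mathbf q=0$ by assumption.

Omitting $\mathbf x=0$ from the second term subtracts an entire function. The derivatives in Eq. (1) preserve both properties by Cauchy's estimates.

**S2. Construction of the deformation.—** Let $\mathbf y=\mathbf x/L$, so that $h=e^{-ny^2}$. Give polynomials $f=\sum_lf_l\mathbf y^l$ the submultiplicative norm

$$\|f\|=\sum_l3^{|l|}|f_l|,$$

and let $\Pi$ discard all terms of degree greater than $n$. The transverse momentum acts as

$$-i\nabla_{\mathbf x}(fh)=(\mathbf Qf)h,\qquad\mathbf Q=\theta\,(2i\mathbf y-i\nabla_{\mathbf y}/n).$$

The two components of $\mathbf Q$ commute, and each has norm at most $7\theta$ on polynomials of degree at most $2n$.

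Besides the interaction symbols $A_{\alpha\beta}$, introduce symbols for radiation and for the drive:

$$B_\alpha^{\mathbf g\pm}=e^{-i(\mathbf g+\mathbf q,\,\pm\kappa(\mathbf g+\mathbf q))\cdot(\mathbf r_\alpha+\mathbf v')},\qquad \mathcal E_\alpha=\gamma(\mathbf q)\,e^{i(\mathbf q,\kappa(\mathbf q))\cdot(\mathbf r_\alpha+\mathbf v)}.$$

Choose $q_0,v_0>0$ so that all these symbols are holomorphic and bounded for $|\mathbf q|\le2q_0$ and $|v_i|,|v_i'|\le2v_0$. We also take $2q_0<\mathrm{NA}$, with the discs $|\mathbf q-\mathbf g|\le q_0$ disjoint from each other and from the unit circle. Assume $\theta\le q_0/14$.

For any of these symbols, write $A=\sum A_{l\nu\nu'}\mathbf q^l\mathbf v^\nu\mathbf v'^{\nu'}$ and define

$$A[\mathbf u,\mathbf u',\sigma]=\sum_{|l|\le n}\sum_{\nu,\nu'}A_{l\nu\nu'}\,\Pi\Big(\mathbf u^\nu\,\mathbf Q^l\,\Pi(\mathbf u'^{\nu'}\sigma)\Big).\tag{S1}$$

Cauchy's estimates give $|A_{l\nu\nu'}|\le Cq_0^{-|l|}(2v_0)^{-|\nu|-|\nu'|}$. For $\|u_i\|,\|u'_i\|\le v_0$ and bounded $\sigma$, the map (S1) and its first two derivatives are thus bounded independently of $n$. The terms with $l\ne0$ contribute $O(\theta)$ to each.

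We seek polynomials of degree at most $n$ satisfying

$$\sum_\alpha B_\alpha^{\mathbf g\pm}[0,\mathbf u_\alpha,\sigma_\alpha]=\delta_{\mathbf g0}\tag{S2}$$

for all open $\mathbf g$, together with one of

$$\operatorname{Re}\Big\{\Delta\sigma_\alpha+\sum_\beta A_{\alpha\beta}[\mathbf u_\alpha,\mathbf u_\beta,\sigma_\beta]-i\mathcal E_\alpha[\mathbf u_\alpha,0,1]\Big\}=0,\tag{S3}$$

$$\sum_\beta A_{\alpha\beta}[\mathbf u_\alpha,\mathbf u_\beta,\sigma_\beta]=\lambda\sigma_\alpha.\tag{S4}$$

The real part is taken coefficient by coefficient. For the mirror we use Eq. (S3), real $\sigma_\alpha$, and only the upper sign in Eq. (S2). For the memory we use Eq. (S4).

Write this system as $\mathcal F(X)=0$, and let $X_0$ be the flat solution, viewed as constant polynomials. The $l=0$ part of $\mathcal F$ vanishes at $X_0$. Its derivative there is the Jacobian of the flat equations, acting separately on each monomial. Regularity therefore supplies a right inverse $W$ whose norm is independent of $n$.

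The map $Y\mapsto Y-\mathcal F(X_0+WY)$ has value $O(\theta)$ at zero and derivative $O(\theta+\|Y\|)$. For small $\theta_0$, it is a contraction of a ball of radius $C\theta$. Its fixed point solves the system, with $\|X-X_0\|=O(\theta)$.

**S3. Errors in the finite array.—** It remains to show that this solution satisfies Eqs. (10) and (11). We use four estimates for a polynomial $f$.

*(a) Truncation.* For $|\mathbf y|\le1$ we have $|f-\Pi f|\le3^{-n}\|f\|$. If $\deg f\le2n$, the inequality $\max(1,y^2)\le e^{y^2/2}$ also gives

$$|f-\Pi f|\,h\le3^{-n}\|f\|e^{-ny^2/2}\quad\text{for all }\mathbf y.$$

In the remaining three estimates, $\deg f\le n$.

*(b) Spatial tail.* For $y\ge1$ we have $y^n\le e^{n(y^2-1)/2}$. Hence $|f|h\le\|f\|e^{-n}e^{-(y^2-1)/2}$, and

$$\sum_{|\mathbf x|>L}|f|h\le CL^2e^{-n}\|f\|.$$

*(c) Momentum tail.* Shift the Fourier integral by $\mathbf x\to\mathbf x-iw^2\mathbf q/2$, and use $|f(\mathbf y)|\le\|f\|e^{n|\mathbf y|^2/2}$ for complex $\mathbf y$. This gives $|\widehat{fh}(\mathbf q)|\le2\pi w^2\|f\|e^{-w^2q^2/8}$.

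Let $m=\lfloor n\rfloor+1\le2n$. Since $w^2=n/\theta^2$, the maximum of $(q/q_0)^me^{-w^2q^2/16}$ is $[8m/(ew^2q_0^2)]^{m/2}\le e^{-n}$. Therefore

$$(q/q_0)^m\,|\widehat{fh}(\mathbf q)|\le2\pi w^2e^{-n}\|f\|\,e^{-w^2q^2/16}.\tag{S5}$$

*(d) Taylor replacement.* Let $A(\mathbf q)$ be defined on $\mathbb R^2$, and holomorphic with $|A|\le C_A$ on the complex ball $|\mathbf q|\le2q_0$. Suppose also that $\int|A|\le C_A$ over every real unit disc. The degree-$j$ part of its Taylor series is bounded by $C_A(q/2q_0)^j$. Treating $q\le q_0$ and $q>q_0$ separately, we find that the Taylor polynomial $A^{\le n}$ obeys

$$|A-A^{\le n}|\le(q/q_0)^m(|A|+2C_A)\quad\text{for all real }\mathbf q.$$

By Eq. (S5), uniformly in $\mathbf x$,

$$\int\frac{d^2q}{(2\pi)^2}A(\mathbf q)\widehat{fh}(\mathbf q)e^{i\mathbf q\cdot\mathbf x}=\big(A^{\le n}(\mathbf Q)f\big)h+O\big(C_AL^2e^{-n}\|f\|\big).$$

*Interactions.* Expanding in the displacements, the field of sublattice $\beta$ at atom $(\mathbf x,\alpha)$ is

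$$\sum_{\nu,\nu'}\mathbf u_\alpha^\nu(\mathbf y)\sum_{|\mathbf x'|\le L}K_{\nu\nu'}(\mathbf x-\mathbf x')\,(\mathbf u_\beta^{\nu'}\sigma_\beta)(\mathbf y')\,h(\mathbf x').$$

By Sec. S1 and Cauchy's estimates, $|K_{\nu\nu'}|\le C(2v_0)^{-|\nu|-|\nu'|}$, and the Fourier series of $K_{\nu\nu'}$ satisfies (d) with a constant of the same size. We make four replacements:

1. Apply $\Pi$ to $\mathbf u_\beta^{\nu'}\sigma_\beta$, using (a).
2. Extend the sum to all of $\mathcal L$, using (b).
3. Write the convolution as a Fourier integral and apply (d).
4. Apply $\Pi$ to the resulting polynomial, using (a).

Each error is at most $CL^Ce^{-n}2^{-|\nu|-|\nu'|}$, which is summable. The result is $A_{\alpha\beta}[\mathbf u_\alpha,\mathbf u_\beta,\sigma_\beta]\,h$.

The drive is

$$E(\mathbf r)=\int_{q\le\rm NA}\frac{d^2q}{(2\pi)^2}\,\gamma(\mathbf q)\hat h(\mathbf q)e^{i(\mathbf q,\kappa)\cdot\mathbf r}.$$

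Steps 3 and 4 turn it into $\mathcal E_\alpha[\mathbf u_\alpha,0,1]\,h$. There are $O(L^2)$ atoms, so Eqs. (S3) and (S4) imply Eq. (11).

*Radiation.* Expand $e^{-i\mathbf k\cdot\mathbf u_\alpha}$, apply steps 1 and 2, and use Poisson summation. With $f_{\alpha\nu}=\Pi(\mathbf u_\alpha^\nu\sigma_\alpha)$,

$$(Fs)(\mathbf k)\simeq\frac1{\mathcal A}\sum_{\mathbf g,\alpha,\nu}e^{-i\mathbf k\cdot\mathbf r_\alpha}\frac{(-i\mathbf k)^\nu}{\nu!}\,\widehat{f_{\alpha\nu}h}(\mathbf k_\perp-\mathbf g).$$

By Eq. (S5), the terms with $|\mathbf k_\perp-\mathbf g|>q_0$ have a negligible sum. At most one $\mathbf g$ remains, and it is open.

For this $\mathbf g$, replace the prefactor by its Taylor polynomial in $\mathbf q=\mathbf k_\perp-\mathbf g$. The error is negligible by the pointwise bound in (d) and Eq. (S5). We obtain the Fourier transform of $h/\mathcal A$ times a polynomial of degree at most $2n$. The second bound in (a) allows us to apply $\Pi$ to this polynomial, which turns it into the left side of Eq. (S2).

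Thus $Fs\simeq\hat h(\mathbf k_\perp)/\mathcal A$ for $|\mathbf k_\perp|\le q_0$, and $Fs$ is negligible elsewhere, as is $U$. For the mirror this argument covers $k_z\ge0$, and the other hemisphere follows from $(Fs)(-\mathbf k)=(Fs)(\mathbf k)^*$. This proves Eq. (10) and completes the proof of the lemma. ∎

**S4. Regularity of the memory stack.—** We vary all amplitudes, all lateral positions, and the four common heights $\zeta_j$. Put $\lambda'=\lambda+J=-2\gamma_0P/\tau$, and define

$$m_{j\mathbf g}=\sum_{\alpha\in j}\sigma_\alpha e^{-i\mathbf g\cdot\boldsymbol\rho_\alpha},\qquad T^{\mathbf g}_{jj'}=e^{i\kappa_{\mathbf g}|\zeta_j-\zeta_{j'}|}.$$

For $\alpha$ in group $j$, the limiting forms of Eqs. (6) and (4) are

$$i\sum_{\rm open}\gamma_{\mathbf g}e^{i\mathbf g\cdot\boldsymbol\rho_\alpha}(T^{\mathbf g}m_{\mathbf g})_j=\lambda'\sigma_\alpha,\qquad\sum_jm_{j\mathbf g}e^{\mp i\kappa_{\mathbf g}\zeta_j}=\delta_{\mathbf g0}.$$

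At the solution, $m_{j\mathbf g}=0$ for $\mathbf g\ne0$. By Eq. (8), the derivative then splits into independent blocks. On amplitude variations orthogonal to all open $e^{i\mathbf g\cdot\boldsymbol\rho}$, it is multiplication by $-\lambda'\neq0$. Two kinds of block remain.

*Diffraction orders.* Lateral motion adds $\sigma_jX_{j\mathbf g}$ to $\delta m_{j\mathbf g}$, where $\sigma_j\propto\psi_j$ is the amplitude in group $j$ and

$$X_{j\mathbf g}=-i\sum_{\alpha\in j}(\mathbf g\cdot\delta\boldsymbol\rho_\alpha)\,e^{-i\mathbf g\cdot\boldsymbol\rho_\alpha}.$$

By Eq. (8), these numbers are arbitrary for $\mathbf g\neq0$, subject to $X_{j,-\mathbf g}=X_{j\mathbf g}^*$. The cosine and sine combinations of $\pm\mathbf g$ each give a copy of the following map from $\mathbb C^4\times\mathbb R^4$ to $\mathbb C^4\times\mathbb C^2$:

$$(\delta m,X)\mapsto\Big((i\gamma_{\mathbf g}PT^{\mathbf g}-\lambda')\delta m+\lambda'(\sigma_jX_j)_j,\ \ \sum_j\delta m_je^{\mp i\kappa_{\mathbf g}\zeta_j}\Big).$$

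A real functional that annihilates its range corresponds to $\phi\in\mathbb C^4$ and $c_\pm\in\mathbb C$ with

$$[(i\gamma_{\mathbf g}PT^{\mathbf g}-\lambda')\phi]_j+\sum_\pm c_\pm e^{\mp i\kappa_{\mathbf g}\zeta_j}=0,\qquad\operatorname{Re}(\lambda'\sigma_j\phi_j)=0.\tag{S6}$$

Let $\vartheta=\pi\kappa_{\mathbf g}/2\in(0,\pi/2)$. The operation $f_j\mapsto f_{j+1}+f_{j-1}-2\cos\vartheta\,f_j$ annihilates the exponentials and sends $T^{\mathbf g}\phi$ to $2i\sin\vartheta\,\phi$. For $j=2,3$ we obtain

$$\phi_{j+1}+\phi_{j-1}=t\phi_j,\qquad t=2\cos\vartheta+\tau(\gamma_{\mathbf g}/\gamma_0)\sin\vartheta.$$

The second condition in Eq. (S6) says that, up to a common factor, $\phi_j=p_j/\psi_j$ with real $p_j$. Adding and subtracting the two recurrences gives

$$\chi(p_1\pm p_4)=(t\mp1)(p_2\pm p_3).\tag{S7}$$

Now $\operatorname{Im}t>0$. Since $\gamma_{\mathbf g}\ge\gamma_0$, $\cos\vartheta\ge1-\kappa_{\mathbf g}$ and $\sin\vartheta\ge\kappa_{\mathbf g}$, we also have

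$$\operatorname{Re}t\ge2(1-\kappa_{\mathbf g})+\kappa_{\mathbf g}\operatorname{Re}\tau>1.$$

Thus $t\mp1$ lie in the open first quadrant, while $\chi$ lies in the open fourth quadrant. Equation (S7) forces $p=0$. It follows that $\phi=0$ and $c_\pm=0$, so this block is surjective.

*Specular order.* This block maps $(\delta m_{j0},\delta\zeta_j)\in\mathbb C^4\times\mathbb R^4$ to $\mathbb C^6$. The real dimensions agree, so it suffices to prove injectivity.

Let $\Psi(z)=\sum_jm_{j0}e^{i|z-\zeta_j|}$. The equations state that $\Psi=e^{-iz}$ to the left of the stack, that $\Psi=e^{iz}$ to the right, and that crossing $\zeta_j$ adds the wave $\tau\Psi(\zeta_j)\sin(z-\zeta_j)$. To first order, a displacement $\delta\zeta_j$ adds the further wave

$$\tau\,\delta\zeta_j\big[\Psi'(\zeta_j^-)\sin(z-\zeta_j)-\Psi(\zeta_j)\cos(z-\zeta_j)\big],$$

which continues to the right by the same crossing rule.

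For a variation in the kernel, these waves sum to zero beyond the stack. Take their conserved Wronskian with any solution $\Phi$ of the unperturbed crossing rule. Write $\Phi_j=\Phi(\zeta_j)$, extending $\zeta_j=(j-\frac52)\pi/2$ to $j=0,5$. The quarter-wave spacing gives $\Phi'(\zeta_j^+)=\Phi_{j+1}$ and $\Psi'(\zeta_j^-)=-\Psi_{j-1}$. Hence

$$\sum_{j=1}^4\delta\zeta_j(\Psi_j\Phi_{j+1}-\Psi_{j-1}\Phi_j)=0$$

whenever $\Phi_{j+1}+\Phi_{j-1}=\tau\Phi_j$ for $j=1,\dots,4$. Here $(\Psi_0,\dots,\Psi_5)\propto(i,1,\chi,\chi,1,i)$.

Choosing first $\Phi=\Psi$, and then the solution with $\Phi_3=-\Phi_2=1$, gives

$$(\chi-i)(\delta\zeta_1-\delta\zeta_4)-i(\chi+i)(\delta\zeta_2-\delta\zeta_3)=0,$$

$$[i(\chi+1)-2](\delta\zeta_1+\delta\zeta_4)+(\chi+1)(\delta\zeta_2+\delta\zeta_3)=0.$$

In the first equation the ratio of the two coefficients is not real, because $|\chi|\ne1$. In the second the ratio is $i-2/(\chi+1)$, which is not real because $|\chi+1|>2$. The real numbers $\delta\zeta_j$ must therefore all vanish. The variation of $\Psi$ is then zero on the left and obeys the unperturbed crossing rule, so $\delta m_{j0}=0$ as well. All blocks are surjective, and the solution is regular. ∎
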